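\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bm}{\mathbf m}
\newcommand{\bg}{\mathbf g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Navier-Stokes-Vlasov equations with unbounded data]
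{Global weak solutions to the inhomogeneous Navier-Stokes-Vlasov equations with unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inhomogeneous incompressible Navier-Stokes equations, coupled to a Vlasov equation by a drag proportional to the fluid density, are studied in a bounded three-dimensional domain. For a bounded initial density, with vacuum allowed, global weak solutions are shown to exist for every integrable particle distribution of finite kinetic energy. Unbounded densities are also treated. In particular, existence holds for $\rho_0\in\exp(L^{1/\theta})$ and $f_0\in L\log^\theta L$ whenever $0<\theta\le1$. External forces of the Leray-Hopf class are allowed, and in this setting the range is optimal: for $\theta>1$ a smooth cloud of particles can collapse to a Dirac mass in finite time, and no global admissible solution exists. The proofs use a splitting scheme, an estimate for the fluid density seen by the particles, and a weak-strong uniqueness argument.
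\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following model of a spray carried by a viscous incompressible fluid of variable density:
\begin{gather}
\rho_t+\Dv(\rho\bu)=0,\label{e1}\\
(\rho\bu)_t+\Dv(\rho\bu\otimes\bu)+\nabla P-\Delta\bu=-\int_{\R^3}\rho(\bu-\bv)f\,d\bv+\bg,\label{e2}\\
\Dv\bu=0,\label{e3}\\
f_t+\bv\cdot\nabla_xf+\Dv_\bv\big(\rho(\bu-\bv)f\big)=0.\label{e4}
\end{gather}
Here $t>0$ and $(x,\bv)\in\cO:=\Om\times\R^3$, with $\Om\subset\R^3$ a bounded Lipschitz domain. The fluid has density $\rho$, velocity $\bu$ and pressure $P$, and $f(t,x,\bv)$ is the distribution function of the particles. The two phases exchange momentum through the drag $\rho(\bu-\bv)$. The external force $\bg$ is given and may be zero, and all physical constants are set to one. We prescribe the initial data
\begin{equation}\label{ic}
(\rho,\rho\bu,f)|_{t=0}=(\rho_0,\bm_0,f_0),
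\end{equation}
together with the no-slip and specular reflection conditions
\begin{equation}\label{bc}
\bu=0,\qquad f(t,x,\bv)=f(t,x,\bv^*)\qquad\text{for }x\in\partial\Om,
\end{equation}
where $\bv^*=\bv-2(\bv\cdot\nu)\nu$ and $\nu$ is the outer unit normal. Our purpose is to find out how little integrability of $\rho_0$ and $f_0$ is needed for global existence.

The closest earlier work is that of Wang and Yu \cite{WY}. For $\bg=0$ they obtained global weak solutions of \eqref{e1}-\eqref{bc} when $\rho_0$ is bounded, $f_0$ is bounded, and $f_0$ has a third velocity moment. For a fluid of constant density, weak solutions were constructed by Hamdache \cite{H} for the Stokes equations. The Navier-Stokes equations were then treated in \cite{BDGM,Yu,BGM} on the torus, in bounded domains and in moving domains. In the homogeneous theory the standard assumption is now that $f_0\in L^1\cap L^\infty$ has finite kinetic energy; see \cite{WWYY} for a recent account. Small solutions of inhomogeneous models and their decay are studied in \cite{CK,LSZ}. Rougher data have been reached in related problems. Choi and Shvydkoy \cite{CS} allow a measure $f_0$ when the drag is mollified. Teng \cite{Te} allows an unbounded fluid density in a one-dimensional compressible model. Adogbo, Mucha and Szlenk \cite{AMS} treat unbounded densities of Yudovich type in two dimensions, without particles. We know of no global existence theorem for \eqref{e1}-\eqref{bc} with large data in which either $f_0$ or $\rho_0$ is unbounded.

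We remove both restrictions. If $\rho_0$ is bounded, we need only
\[
(1+|\bv|^2)f_0\in L^1(\cO),
\]
which appears to be new even for $\rho\equiv1$. If $\|\rho_0\|_{L^p}\le\omega(p)$ for all $p<\infty$, we prove global existence under the condition
\begin{equation}\label{osg}
\lim_{s\to\infty}\int_s^{e^s}\frac{dp}{\omega(p)}=\infty
\end{equation}
and a matching condition on $f_0$. For an exponentially integrable density the matching condition is finite entropy. We then show, for regular $\omega$ and with the help of an external force, that \eqref{osg} is necessary for the estimate on which the theory rests, and that existence itself fails when $\int^\infty dp/\omega(p)<\infty$. Thus, when forces are allowed, finite mass and energy suffice for the particles but not for the fluid.

There are two difficulties. First, without a bound on $f$, the moments $\int f\,d\bv$ and $\int\bv f\,d\bv$ are merely integrable, so the moment estimates used in \cite{H,WY} are unavailable. We keep the drag in one piece and prove that it is weakly compact in $L^1$. By the energy dissipation, it is enough to know this for $\rho f$, and no averaging lemma is needed. Second, the field $(\bv,\rho(\bu-\bv))$ has divergence $-3\rho$. An unbounded density concentrates the particles, and concentrated particles can sit where the density is larger still. We control this feedback by comparing $\log f$ with the solution of $\dot s=C\omega(s)$. Osgood conditions on the growth of $L^p$ norms go back to Yudovich \cite{Yud}. Sharp subexponential conditions on the divergence were found for linear transport by Sobolev fields by Clop, Jiang, Mateu and Orobitg \cite{CJMO}. Our field has no Sobolev regularity in $x$, so that theory does not apply. The counterexample is a shrinking sequence of oscillating strain flows, which confine the particles by the mechanism of the Paul trap \cite{P}.

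Section 2 contains the basic estimates, the notion of solution and the main results. Existence is proved in Section 3, and the optimality statements in Section 4.

\section{A Priori Estimates and Main Results}

We begin with three formal identities. Lebesgue measure is omitted from integrals when no confusion can arise. We write $\|\cdot\|_p$ for the $L^p$ norm and $(\cdot,\cdot)$ for the pairing of $H^{-1}$ with $H^1_0$.

By \eqref{e1} and \eqref{e3}, all the norms $\|\rho(t)\|_p$ are constant. Next, set
\[
E=\frac12\int_\Om\rho|\bu|^2+\frac12\int_\cO|\bv|^2f,\qquad D=\int_\cO\rho f|\bu-\bv|^2 .
\]
Testing \eqref{e2} with $\bu$ and \eqref{e4} with $|\bv|^2/2$ gives
\[
\frac{dE}{dt}+\|\nabla\bu\|_2^2+D=(\bg,\bu).
\]
Finally, the chain rule turns \eqref{e4} into
\begin{equation}\label{ren}
\partial_t\beta(f)+\bv\cdot\nabla_x\beta(f)+\Dv_\bv\big(\rho(\bu-\bv)\beta(f)\big)=3\rho\big(f\beta'(f)-\beta(f)\big).
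\end{equation}
In particular $\frac d{dt}\int_\cO f\log f=3\int_\cO\rho f$. The $L^1$ norm of the drag is at most $(D\int_\cO\rho f)^{1/2}$. So the quantity to be estimated is $\int_0^T\!\int_\cO\rho f$.

A \emph{weight} is a continuous nondecreasing function $\omega:[1,\infty)\to[1,\infty)$. It is \emph{regular} if it is smooth and $p\omega'(p)\le N\omega(p)$ for some $N\ge1$. For a weight satisfying \eqref{osg}, define $\Psi_t(s)$, for $t\ge0$ and $s\ge1$, by
\[
\int_s^{\Psi_t(s)}\frac{dp}{\omega(p)}=t .
\]
This is the flow of $\dot s=\omega(s)$. By \eqref{osg}, for fixed $t$ we have $\Psi_t(s)\le e^s$ when $s$ is large. Also $\omega(\Psi_t)\le\Psi_{t+1}-\Psi_t$ and $\partial_s\Psi_t=\omega(\Psi_t)/\omega(s)$. Hence
\begin{equation}\label{psi}
\Psi_t(s)+\omega(\Psi_t(s))+\partial_s\Psi_t(s)\le C(\tau,\omega)\,e^s\qquad(0\le t\le\tau,\ s\ge1).
\end{equation}
Throughout the paper,
\[
\ell(\xi)=\log(e+\xi),\qquad A_0=2e^{14}.
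\]
The first lemma says that, up to a harmless remainder, a particle sees a fluid density of at most $A_0\,\omega(\ell(f))$.

\begin{Lemma}\label{Lkey}
Let $\omega$ be a weight, and let $\varrho=\varrho(x)\ge0$ satisfy $\|\varrho\|_p\le2\omega(p)$ for $1\le p<\infty$. Then every integrable $G\ge0$ on $\cO$ satisfies
\[
\int_{\{\varrho>A_0\omega(\ell(G))\}}\varrho\,G\,e^{2\ell(G)}\,dx\,d\bv\le\int_\cO|\bv|^2G+C(\omega).
\]
\end{Lemma}

\begin{proof}
Where $|\bv|^2\ge\varrho e^{2\ell(G)}$, the integrand is at most $|\bv|^2G$. Divide the rest of the domain according to $j\le\ell(G)<j+1$, $j\ge1$. On the $j$-th piece the integrand is at most $C\varrho e^{3j}$, the variable $\bv$ lies in a ball of volume $C\varrho^{3/2}e^{3j}$, and $\varrho>A_0\omega(j)$. Chebyshev's inequality in $L^j$ gives $|\{\varrho>A_0\omega(j)\}|\le e^{-14j}$. This piece therefore contributes at most
\[
Ce^{6j}\int_{\{\varrho>A_0\omega(j)\}}\varrho^{5/2}\,dx\le Ce^{6j}\|\varrho\|_5^{5/2}e^{-7j},
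\]
which is summable in $j$.
\end{proof}

We shall use two standard facts when passing to the limit.

\begin{Lemma}\label{Lprod}
On a $\sigma$-finite measure space, let $h_n\rightharpoonup h$ weakly in $L^1$, and let $z_n$ converge a.e.\ to a finite function $z$. If $(z_nh_n)$ is relatively weakly compact in $L^1$, then $z_nh_n\rightharpoonup zh$. If instead $z_n,h_n\ge0$, then $\int zh\le\liminf\int z_nh_n$.
\end{Lemma}

\begin{proof}
By Egorov's theorem the space is, up to a null set, an increasing union of sets on which $z$ is bounded and $z_n\to z$ uniformly. On each such set $z_nh_n\rightharpoonup zh$. Both assertions follow.
\end{proof}

\begin{Lemma}[DiPerna-Lions \cite{DL}]\label{LDL}
Let $\bu\in L^2(0,T;H^1(\R^3))$ be divergence free with bounded support. Let $\rho\in L^\infty(0,T;L^p(\R^3))$, for all $1\le p<\infty$, solve \eqref{e1} in distributions with initial value $\rho_0$. Then $\rho\in C([0,T];L^p)$ and $\|\rho(t)\|_p=\|\rho_0\|_p$ for these $p$, and $\rho^2$ solves \eqref{e1} with initial value $\rho_0^2$.
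\end{Lemma}

Our standing assumptions on the data are
\begin{equation}\label{data}
\begin{gathered}
\rho_0\ge0,\qquad \bm_0=0\ \text{ a.e. on }\{\rho_0=0\},\qquad |\bm_0|^2/\rho_0\in L^1(\Om),\\
f_0\ge0,\qquad(1+|\bv|^2)f_0\in L^1(\cO),\qquad \bg\in L^2_{\rm loc}([0,\infty);H^{-1}(\Om)).
\end{gathered}
\end{equation}
Quotients by $\rho_0$ are taken to be zero on $\{\rho_0=0\}$. We put $E_0=\frac12\int_\Om|\bm_0|^2/\rho_0+\frac12\int_\cO|\bv|^2f_0$. Let $\mathcal V$ be the space of divergence free fields in $C_c^\infty(\Om)$, and $V$ its closure in $H^1_0(\Om)$. A function $\phi(t,x,\bv)$ is \emph{specular} if $\phi(t,x,\bv)=\phi(t,x,\bv^*)$ for a.e.\ $x\in\partial\Om$. We write $\mathcal R$ for the set of $\beta\in C^\infty([0,\infty))$ such that $\beta(0)=0$ and $\beta''$ has compact support.

\begin{Definition}\label{D1}
A triple $(\rho,\bu,f)$ is a \emph{weak solution} of \eqref{e1}-\eqref{bc} on $[0,T]$ when it has the following properties.
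\begin{itemize}
\item $0\le\rho\in C([0,T];L^p(\Om))$ for all $p<\infty$, $\bu\in L^2(0,T;V)$, and $f\ge0$ is weakly continuous from $[0,T]$ to $L^1(\cO)$. Moreover $\rho f|\bu-\bv|\in L^1((0,T)\times\cO)$.
\item Extended by zero, $\rho$ and $\bu$ solve \eqref{e1} in $\mathcal D'((0,T)\times\R^3)$, and $\rho(0)=\rho_0$.
\item For every divergence free $\varphi\in C_c^\infty([0,T]\times\Om)$ and a.e.\ $t$,
\begin{equation}\label{wm}
\begin{split}
\int_\Om(\rho\bu\cdot\varphi)(t)-\int_\Om\bm_0\cdot\varphi(0)
={}&\int_0^t\!\!\int_\Om\big(\rho\bu\cdot\varphi_t+(\rho\bu\otimes\bu-\nabla\bu):\nabla\varphi\big)\\
&-\int_0^t\!\!\int_\cO\rho f(\bu-\bv)\cdot\varphi+\int_0^t(\bg,\varphi).
\end{split}
\end{equation}
\item For every specular $\phi\in C^1_c([0,T)\times\overline\Om\times\R^3)$,
\begin{equation}\label{wv}
\int_0^T\!\!\int_\cO f\big(\phi_t+\bv\cdot\nabla_x\phi+\rho(\bu-\bv)\cdot\nabla_\bv\phi\big)+\int_\cO f_0\phi(0)=0.
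\end{equation}
\item For a.e.\ $t$,
\begin{equation}\label{ei}
E(t)+\int_0^t\big(\|\nabla\bu\|_2^2+D\big)\le E_0+\int_0^t(\bg,\bu).
\end{equation}
\end{itemize}
The solution is \emph{admissible} if there is a measurable family of probability measures $\pi_{t,x,\bv}(d\xi)$ on $[0,\infty)$ whose averages $\av{\beta}=\int\beta\,d\pi_{t,x,\bv}$ satisfy $\av\xi=f$ and
\begin{equation}\label{adm}
\begin{split}
\int_0^T\!\!\int_\cO\Big\{\av\beta\big(\phi_t+\bv\cdot\nabla_x\phi+\rho(\bu-\bv)\cdot\nabla_\bv\phi\big)&+3\rho\av{\xi\beta'-\beta}\phi\Big\}\\
&+\int_\cO\beta(f_0)\phi(0)=0
\end{split}
\end{equation}
for all $\beta\in\mathcal R$ and all $\phi$ as in \eqref{wv}. It is \emph{global} if these properties hold for every $T$.
\end{Definition}

Admissibility is \eqref{ren} in the measure-valued sense of DiPerna \cite{Di}. It takes the place of the maximum principle for $f$. A weak solution that satisfies \eqref{ren} itself, against the same test functions, is admissible with $\pi=\delta_f$. Testing \eqref{wv} with cutoffs that depend only on $t$ and $|\bv|$ shows that every weak solution conserves $\int_\cO f$.

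We can now state the existence theorem.

\begin{Theorem}\label{T1}
Assume \eqref{data}. Suppose that, for some weight $\omega$ satisfying \eqref{osg},
\begin{equation}\label{hyp}
\|\rho_0\|_p\le\omega(p)\quad(1\le p<\infty),\qquad
\int_\cO f_0\,\omega\big(\Psi_t(\ell(f_0))\big)<\infty\quad(t>0).
\end{equation}
Then \eqref{e1}-\eqref{bc} has a global admissible weak solution, and
\begin{equation}\label{main}
\int_0^T\!\!\int_\cO\rho f\le C\qquad\text{for every }T>0.
\end{equation}
Here $C$ depends only on $T$, $\Om$, $\omega$ and upper bounds for $E_0$, $\|\bg\|_{L^2(0,T+1;H^{-1})}$ and the integrals in \eqref{hyp}. In particular, under \eqref{data} such a solution exists in each of the following cases:
\begin{enumerate}
\item[(a)] $\rho_0\in L^\infty(\Om)$, with no further condition on $f_0$;
\item[(b)] $\exp(c\rho_0^{1/\theta})\in L^1(\Om)$ and $f_0\log^\theta(e+f_0)\in L^1(\cO)$, for some $c>0$ and $0<\theta\le1$;
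\item[(c)] $\|\rho_0\|_p\le\omega(p)$ for some weight satisfying \eqref{osg}, and $f_0\in L^2(\cO)$.
\end{enumerate}
\end{Theorem}

In case (a) one takes $\omega$ constant. In case (b) one takes $\omega(p)=Cp^\theta$, so that $\Psi_t(s)\le e^{Ct}s$. Case (c) follows from \eqref{psi}. It covers $\omega(p)\sim p\log p\,\log\log p\cdots$, with any finite number of iterated logarithms.

For the converse, fix a regular weight $\omega$ and an exponent $\frac65\le q<\frac32$, so that $L^q(\Om)\subset H^{-1}(\Om)$. We call the data \emph{normalized} if
\begin{gather*}
\inf\rho_0>0,\qquad\|\rho_0\|_p\le\omega(p)\quad(1\le p<\infty),\qquad\bm_0=0,\\
f_0\in C_c^\infty(\cO),\qquad0\le f_0\le1,\qquad\int_\cO(1+|\bv|^2)f_0\le1,\\
\bg\in C([0,\infty);L^q(\Om)),\qquad\sup_t\|\bg(t)\|_q\le1 .
\end{gather*}
If \eqref{osg} holds, Theorem \ref{T1} gives \eqref{main} with one constant for all normalized data.

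\begin{Theorem}\label{T2}
Let $\omega$ be a regular weight and $\frac65\le q<\frac32$.
\begin{enumerate}
\item[(i)] Suppose that $\int_1^\infty dp/\omega(p)<\infty$. Then for every $T>0$ there are normalized data with no admissible weak solution on $[0,T]$. More precisely, for some $T_*<T$ there is exactly one admissible weak solution on each $[0,T']$ with $T'<T_*$, and $f(t)$ converges to a positive multiple of a Dirac mass as $t\uparrow T_*$.
\item[(ii)] Suppose that \eqref{osg} fails. Then there are a bounded sequence $(T_j)$ and a sequence of normalized data, the $j$-th having exactly one admissible weak solution $(\rho_j,\bu_j,f_j)$ on $[0,T_j]$, such that $\int_0^{T_j}\!\int_\cO\rho_jf_j\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (i) with $\omega(p)=p^\theta$ shows that case (b) of Theorem \ref{T1} is false for every $\theta>1$. Likewise, for $\omega(p)=p\log^\theta(e+p)$, all normalized data have global admissible solutions if and only if $\theta\le1$. By part (ii), for regular weights \eqref{osg} is necessary and sufficient for \eqref{main}.

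Theorem \ref{T2} has limits. It concerns admissible solutions, and it uses a nonzero force; we do not know whether the collapse can occur with $\bg=0$. For the weights which violate \eqref{osg} but have $\int^\infty dp/\omega=\infty$, it disproves the estimate and leaves existence undecided.
\end{Remark}

\begin{Remark}
The power of the logarithm in (b) is the one needed for $\rho f$ to be integrable, even without a force. In the unit ball take $\rho=\log^\theta(e/|x|)$, $\bu=0$ and, with $k_0$ large,
\[
f_0=\sum_{k\ge k_0}k^{-1-\theta}e^{6k}\,\mathbf 1_{\{e^{-k}<|x|<2e^{-k},\ |\bv|<e^{-k}\}} .
\]
Solve \eqref{e4} by characteristics. The drag is radial, hence a gradient, so this is a solution with $\bg=0$. A particle of the $k$-th group travels a distance at most $e^{-k}/2$. Thus $\int_\cO\rho f(t)\ge c\sum 1/k=\infty$ for all $t$, although $f_0\log^{\theta'}(e+f_0)\in L^1$ for every $\theta'<\theta$.
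\end{Remark}

\section{Existence of Global Weak Solutions}

The proof of Theorem \ref{T1} has three parts. We construct approximate solutions, prove that their drag is weakly compact, and let the single parameter $n$ of the scheme tend to infinity.

\subsection{Construction of approximate solutions}
For the fluid we use the semi-Galerkin method (see \cite{S}). For the particles we alternate free flight and acceleration, as in the numerical scheme of Cheng and Knorr \cite{ChK}.

Free flight is given by the billiard flow $B_t$ on $\cO$. It is defined almost everywhere, has finitely many reflections in finite time, and preserves $|\bv|$ and Lebesgue measure. We recall why the classical argument \cite[Chapter 6]{CFS} applies to a Lipschitz domain. Fix $\bv\ne0$ and apply the area formula to the projection of $\partial\Om$ along $\bv$. Almost every line parallel to $\bv$ meets $\partial\Om$ at finitely many points, all transversally, and the map from entry points to exit points preserves $|\bv\cdot\nu|\,dS$. Reflection preserves $|\bv\cdot\nu|\,dS\,d\bv$. So the collision map is an invertible transformation preserving this measure, which is finite on each invariant set $\{|\bv|\le R\}$. By Poincar\'e recurrence, the flight times along almost every orbit have infinite sum. The flow $B_t$ is the suspension of this map, and its invariant measure $|\bv\cdot\nu|\,dS\,d\bv\,dt$ is Lebesgue measure.

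Choose increasing finite-dimensional spaces $V_n\subset\mathcal V$ whose union is dense in $\mathcal V$ for the $C^1$ norm. Mollify the zero extension of $\rho_0$ and add a small positive constant. This gives $\rho_0^n\in C^\infty(\overline\Om)$ with
\[
\min\rho_0^n>0,\qquad\|\rho_0^n\|_p\le2\omega(p),\qquad\rho^n_0\to\rho_0\ \text{ in }L^p\qquad(1\le p<\infty).
\]
Define $\bu_0^n\in V_n$ by
\[
\int_\Om\rho_0^n\bu_0^n\cdot\varphi=\int_\Om\sqrt{\rho_0^n}\,\frac{\bm_0}{\sqrt{\rho_0}}\cdot\varphi\qquad(\varphi\in V_n).
\]
Then $\int\rho_0^n|\bu_0^n|^2\le\int|\bm_0|^2/\rho_0$, and the right side tends to $\int\bm_0\cdot\varphi$ for fixed $\varphi$. Let $f_0^n=\min(f_0,n)\mathbf 1_{\{|\bv|\le n\}}$. Choose a time step $h=h_n\le1/n$ such that
\[
\delta_n:=h\|\rho_0^n\|_\infty\le\frac1{4n},
\]
and put $t_k=kh$, $I_k=[t_k,t_{k+1})$.

We start from $F_0=f_0^n$. Suppose that $(\rho^n,\bu^n)(t_k)$ is known, together with a bounded function $F_k\ge0$ of bounded support. Set $G_k=F_k\circ B_{-h}$. On $\overline{I_k}$ let $\rho^n$ and $\bu^n(t)\in V_n$ solve
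\begin{equation}\label{gal}
\begin{gathered}
\rho^n_t+\bu^n\cdot\nabla\rho^n=0,\\
\int_\Om\rho^n(\bu^n_t+\bu^n\cdot\nabla\bu^n)\cdot\varphi+\int_\Om\nabla\bu^n:\nabla\varphi+\int_\cO\rho^nG_k(\bu^n-\bv)\cdot\varphi=(\bg,\varphi)
\end{gathered}
\end{equation}
for all $\varphi\in V_n$. The first equation is solved by characteristics. It preserves the minimum and all $L^p$ norms of $\rho^n$, and $\rho^n(t)$ depends on $\bu^n|_{[t_k,t]}$ in a locally Lipschitz way for the supremum norms. The second is then a finite system with a uniformly positive mass matrix, and Picard iteration solves it locally. Taking $\varphi=\bu^n$ and using $-(\bu^n-\bv)\cdot\bu^n\le|\bv|^2/4$ bounds $\bu^n$, so the solution exists on all of $\overline{I_k}$.

To finish the step, set
\[
a_k(x)=\int_{I_k}\rho^n\,dt\le\delta_n,\qquad\bd_k(x,\bv)=\int_{I_k}\rho^n(\bu^n-\bv)\,dt .
\]
The map $\bv\mapsto\bv+\bd_k$ is affine, with Jacobian $(1-a_k)^3$. Let $F_{k+1}$ be the push-forward of $G_k$ under it:
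\begin{equation}\label{kick}
F_{k+1}(x,\bv+\bd_k)=(1-a_k)^{-3}G_k(x,\bv).
\end{equation}
This function is again bounded with bounded support, and it has the same mass as $F_k$. For $t\in I_k$ we define two interpolants,
\[
f^n(t)=G_k,\qquad\tilde f^n(t)=F_k\circ B_{t_k-t}.
\]
They are equimeasurable and have the same moments in $|\bv|$.

\subsection{Uniform estimates}
Fix $T$, and let $K$ be the least integer with $t_K>T$. The constants below do not depend on $n$. Let $E^n$ and $D^n$ be the energy and the dissipation of $(\rho^n,\bu^n,f^n)$. On $I_k$,
\[
\frac{dE^n}{dt}+\|\nabla\bu^n\|_2^2+D^n=(\bg,\bu^n)-\int_\cO\rho^nG_k(\bu^n-\bv)\cdot\bv .
\]
The last term integrates over $I_k$ to $-\int G_k\bd_k\cdot\bv$. At $t_{k+1}$ the energy jumps by $\int G_k(\bd_k\cdot\bv+\frac12|\bd_k|^2)$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{dk}
\int_\cO G_k|\bd_k|^2\le\delta_n\int_{I_k}D^n .
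\end{equation}
Therefore
\begin{equation}\label{en}
E^n(t)+\int_0^t\Big(\|\nabla\bu^n\|_2^2+\big(1-\tfrac{\delta_n}2\big)D^n\Big)\le E_0+\int_0^t(\bg,\bu^n)+e_n(t),
\end{equation}
where $e_n(t_k)=0$ and $e_n(t)^2\le\delta_n\int_\cO|\bv|^2G_k\int_{I_k}D^n$ on $I_k$. Using \eqref{en} first at the times $t_k$ and then between them, we obtain
\begin{equation}\label{bd}
\sup_{[0,t_K]}E^n+\int_0^{t_K}\big(\|\nabla\bu^n\|_2^2+D^n\big)\le C,\qquad\sup_{[0,t_K]}|e_n|\le C\sqrt{\delta_n}.
\end{equation}

The next proposition is the central estimate.

\begin{Proposition}\label{Pexp}
Let $\tau=4A_0(T+1)$. For all $n$ and all $L\ge1$,
\begin{equation}\label{tail}
4\int_0^{t_K}\!\!\int_{\{\ell(f^n)\ge L\}}\rho^nf^n\le\tau\int_{\{\Psi_\tau(\ell(f_0))>L\}}f_0\,\omega\big(\Psi_\tau(\ell(f_0))\big)+\frac CL,
\end{equation}
where $C$ depends only on $T$, $\omega$ and the constant in \eqref{bd}.
\end{Proposition}

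\begin{proof}
Write $\ell_k=\ell(G_k)$. Since $a_k\le1/4$, we have $(1-a_k)^{-3}\le e^{4a_k}$. So \eqref{kick} yields
\begin{equation}\label{mono}
\int_\cO F_{k+1}\Lambda(\ell(F_{k+1}))\le\int_\cO G_k\Lambda(\ell_k+4a_k)
\end{equation}
for every nondecreasing $\Lambda\ge0$. Let
\[
\Phi(s)=(s-L)_+,\qquad\tau_k=4A_0(t_K-t_k)\le\tau,\qquad\Theta_k=\Phi\circ\Psi_{\tau_k}.
\]
The function
\[
\Lambda_k(s):=\Theta_k(s)-\Phi(s)=\int_0^{\tau_k}\omega(\Psi_r(s))\mathbf 1_{\{\Psi_r(s)>L\}}\,dr
\]
is nonnegative and nondecreasing. Put $J_k=\int F_k\Lambda_k(\ell(F_k))$. This equals $\int G_k\Lambda_k(\ell_k)$, because $B_h$ preserves measure. By \eqref{mono},
\begin{equation}\label{step}
J_{k+1}-J_k+\int_\cO G_k\big[\Phi(\ell_k+4a_k)-\Phi(\ell_k)\big]\le\int_\cO G_k\big[\Theta_{k+1}(\ell_k+4a_k)-\Theta_k(\ell_k)\big].
\end{equation}
The bracket on the left is at least $4a_k\mathbf 1_{\{\ell_k\ge L\}}$.

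For the right side, let $\varrho_k=a_k/h$, so that $\|\varrho_k\|_p\le2\omega(p)$. The flow property gives
\[
\Theta_k(s)=\Theta_{k+1}(\Psi_{4A_0h}(s))\ge\Theta_{k+1}\big(s+4A_0h\,\omega(s)\big).
\]
Hence the bracket on the right is nonpositive where $\varrho_k\le A_0\omega(\ell_k)$. By \eqref{psi},
\[
0\le\Theta_{k+1}'(s)\le L^{-1}\Psi_{\tau_{k+1}}(s)\,\partial_s\Psi_{\tau_{k+1}}(s)\le CL^{-1}e^{2s}.
\]
As $4a_k\le1$, the same bracket is everywhere at most $ChL^{-1}\varrho_ke^{2\ell_k}$. Lemma \ref{Lkey} and \eqref{bd} now bound the right side of \eqref{step} by $Ch/L$. We sum over $0\le k<K$. Since $J_K=0$, and $J_0$ is at most the first term on the right of \eqref{tail} because $f_0^n\le f_0$, the proposition follows.
\end{proof}

Since $\ell\ge1$, the choice $L=1$ gives
\begin{equation}\label{rf}
\int_0^{t_K}\!\!\int_\cO\rho^nf^n\le C.
\end{equation}

\begin{Lemma}\label{Lwc}
The functions $\tilde f^n(t)$, for $n\ge1$ and $0\le t\le T$, form a relatively weakly compact set in $L^1(\cO)$. The sequences $\tilde f^n$, $(1+\rho^n)f^n$ and $\rho^nf^n|\bu^n-\bv|$ are relatively weakly compact in $L^1((0,T)\times\cO)$.
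\end{Lemma}

\begin{proof}
Iterate \eqref{mono} with $\Lambda(s)=\min\{1,(s-L)_+/L\}$, whose Lipschitz constant is $1/L$. By \eqref{rf},
\[
\int_{\{\ell(F_k)\ge2L\}}F_k\le\int_{\{\ell(f_0)>L\}}f_0+\frac CL\qquad(k\le K).
\]
Together with the bound on the kinetic energy, this proves the assertions on $\tilde f^n$ and $f^n$, by the Dunford-Pettis theorem.

Next consider $\rho^nf^n$. By \eqref{tail} and \eqref{hyp}, its integral over $\{f^n>R_1\}$ is uniformly small for large $R_1$. Separating the cases $|\bv|\ge\rho^n$ and $|\bv|<\rho^n$, we find at each time
\[
\int_{\{f^n\le R_1,\ \rho^n>R_2\}}\rho^nf^n\le\frac1{R_2}\int_\cO|\bv|^2f^n+\frac{CR_1}{R_2}\int_\Om(\rho^n)^5\le\frac{C(1+R_1)}{R_2}.
\]
The integral over $\{\rho^n\le R_2,\ |\bv|>R_3\}$ is at most $CR_2/R_3^2$. On what remains, $\rho^nf^n\le R_1R_2\mathbf 1_{\{|\bv|\le R_3\}}$. Choosing $R_1,R_2,R_3$ in this order shows that $\rho^nf^n$ is uniformly integrable and tight. So is the drag, since \eqref{bd} gives
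\[
\int_S\rho^nf^n|\bu^n-\bv|\le C\Big(\int_S\rho^nf^n\Big)^{1/2}
\]
for every measurable $S\subset(0,T)\times\cO$.
\end{proof}

\subsection{Passage to the limit as $n\to\infty$}
We extract subsequences without relabeling, diagonally in $T$. By \eqref{bd}, $\bu^n\rightharpoonup\bu$ in $L^2(0,T;V)$. The first two steps follow the compactness method of Lions \cite[Chapter 2]{L}.

\smallskip
\emph{Step 1: the density.} For $\psi\in C^\infty(\overline\Om)$, the derivative $\frac d{dt}\int\rho^n\psi=\int\rho^n\bu^n\cdot\nabla\psi$ is bounded. So $\rho^n(t)\rightharpoonup\rho(t)$ in $L^2$, uniformly in $t$, and therefore $\rho^n\to\rho$ in $C([0,T];H^{-1})$. Since $\bu^n\cdot\nabla\psi$ converges weakly in $L^2(0,T;H_0^1)$, the limit solves \eqref{e1} on $\R^3$. By Lemma \ref{LDL}, $\|\rho(t)\|_2=\|\rho_0\|_2$. Hence, if $s_n\to t$, then $\rho^n(s_n)$ converges to $\rho(t)$ weakly and with convergence of the $L^2$ norms. By interpolation,
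\begin{equation}\label{rho}
\rho^n\to\rho\quad\text{in }C([0,T];L^p(\Om)),\qquad p<\infty .
\end{equation}

\emph{Step 2: the momentum.} We have $\|\rho^n\bu^n\|_{3/2}\le\|\rho^n\|_3^{1/2}\|\sqrt{\rho^n}\bu^n\|_2\le C$, and $V$ embeds compactly in $L^3$. So the functionals $\varphi\mapsto\int\rho^n\bu^n(t)\cdot\varphi$ stay in a compact subset of $V'$. For $\varphi\in V_m$ and $n\ge m$, \eqref{gal} reads
\begin{equation}\label{galc}
\frac d{dt}\int_\Om\rho^n\bu^n\cdot\varphi=\int_\Om(\rho^n\bu^n\otimes\bu^n-\nabla\bu^n):\nabla\varphi-\int_\cO\rho^nf^n(\bu^n-\bv)\cdot\varphi+(\bg,\varphi).
\end{equation}
The right side is uniformly integrable in time, by \eqref{bd} and Lemma \ref{Lwc}. By the Arzel\`a-Ascoli theorem $\rho^n\bu^n$ converges in $C([0,T];V')$, and \eqref{rho} identifies the limit with $\rho\bu$ for a.e.\ $t$. Pairing with $\bu^n$ gives $\iint\rho^n|\bu^n|^2\to\iint\rho|\bu|^2$. Also $\sqrt{\rho^n}\bu^n\rightharpoonup\sqrt\rho\bu$, by \eqref{rho}. Consequently
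\begin{equation}\label{mom}
\sqrt{\rho^n}\bu^n\to\sqrt\rho\bu\quad\text{in }L^2((0,T)\times\Om).
\end{equation}
We may assume that \eqref{rho} and \eqref{mom} hold a.e., and that \eqref{mom} holds in $L^2(\Om)$ for a.e.\ $t$.

\smallskip
\emph{Step 3: the Vlasov equation.} Let $\beta\in\mathcal R$, and let $\phi\in C^1_c([0,\infty)\times\overline\Om\times\R^3)$ be specular. Along almost every billiard orbit $\phi$ is continuous and piecewise $C^1$. So on $I_k$
\begin{equation}\label{free}
\frac d{dt}\int_\cO\beta(\tilde f^n)\phi=\int_\cO\beta(\tilde f^n)(\phi_t+\bv\cdot\nabla_x\phi).
\end{equation}
By \eqref{kick}, the jump of $\int\beta(\tilde f^n)\phi$ at $t_{k+1}$ is
\[
\int_\cO\Big\{(1-a_k)^3\beta\big((1-a_k)^{-3}G_k\big)\phi(t_{k+1},x,\bv+\bd_k)-\beta(G_k)\phi(t_{k+1},x,\bv)\Big\}.
\]
Since $|\beta|+|\xi\beta'|+|\xi^2\beta''|\le C\xi$, for $0\le a\le1/4$ we have
\[
(1-a)^3\beta\big((1-a)^{-3}\xi\big)=\beta(\xi)+3a\big(\xi\beta'(\xi)-\beta(\xi)\big)+O(a^2\xi).
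\]
Moreover $|\phi(\bv+\bd)-\phi(\bv)-\bd\cdot\nabla_\bv\phi|\le\eps|\bd|+C_\eps|\bd|^2$ for every $\eps>0$. By \eqref{dk}, \eqref{bd} and \eqref{rf},
\[
\sum_{k<K}\int_\cO G_k(a_k+|\bd_k|)\le C,\qquad\sum_{k<K}\int_\cO G_k(a_k^2+|\bd_k|^2)\le C\delta_n .
\]
We add up the jumps, using the uniform continuity of $\phi$ and $\nabla_\bv\phi$ in time, and Lemma \ref{Lwc} for the last incomplete step. The result is that, uniformly in $t\le T$,
\begin{equation}\label{cons}
\begin{split}
\int_\cO&\beta(\tilde f^n(t))\phi(t)-\int_\cO\beta(f_0^n)\phi(0)=\int_0^t\!\!\int_\cO\beta(\tilde f^n)(\phi_t+\bv\cdot\nabla_x\phi)\\
&+\int_0^t\!\!\int_\cO\rho^n\Big\{\beta(f^n)(\bu^n-\bv)\cdot\nabla_\bv\phi+3\big(f^n\beta'(f^n)-\beta(f^n)\big)\phi\Big\}+o(1).
\end{split}
\end{equation}

First take $\beta(\xi)=\xi$ and $\phi\in C_c^1(\cO)$. Then $\int\tilde f^n(t)\phi$ differs by $o(1)$ from an equicontinuous sequence. By Lemma \ref{Lwc}, $\tilde f^n(t)\rightharpoonup f(t)$ in $L^1(\cO)$ for every $t$, with $f$ weakly continuous.

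Now let $\pi$ be a Young measure generated by $(f^n)$. Thus $b(f^n)\rightharpoonup\av b$ in $L^1$ for every continuous $b$ such that $b(f^n)$ is relatively weakly compact \cite{B}. This applies whenever $|b(\xi)|\le C\xi$. By \eqref{free}, $\int(\beta(f^n)-\beta(\tilde f^n))\phi=O(h)$ for $\phi\in C^1_c(\cO)$. So $\beta(\tilde f^n)\rightharpoonup\av\beta$ as well, and in particular $\av\xi=f$. The coefficients $\rho^n$ and $\rho^n(\bu^n-\bv)$ converge a.e. Their products with functions bounded by $Cf^n$ are relatively weakly compact, by Lemma \ref{Lwc}. Lemma \ref{Lprod} therefore allows us to pass to the limit in \eqref{cons}. This gives \eqref{adm}, and \eqref{wv} is the case $\beta(\xi)=\xi$. We also obtain
\begin{equation}\label{drag}
\rho^nf^n\rightharpoonup\rho f,\qquad\rho^nf^n(\bu^n-\bv)\rightharpoonup\rho f(\bu-\bv)\qquad\text{in }L^1((0,T)\times\cO).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{mom} and \eqref{drag}, we can pass to the limit in the time integral of \eqref{galc}. This gives \eqref{wm} for $\varphi\in\bigcup_mV_m$, and then for $\varphi\in\mathcal V$ by density. It holds at every time for the representative of $\rho\bu$ in $C([0,T];V')$. Time-dependent $\varphi$ follow by piecewise linear interpolation in $t$.

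The second part of Lemma \ref{Lprod}, with $z_n=|\sqrt{\rho^n}\bu^n-\sqrt{\rho^n}\bv|^2$, gives $\int_0^tD\le\liminf\int_0^tD^n$. The other terms on the left of \eqref{en} converge or are weakly lower semicontinuous for a.e.\ $t$, so \eqref{ei} holds. Finally \eqref{main} follows from \eqref{rf} and \eqref{drag}. This proves Theorem \ref{T1}. \qed

\begin{Remark}
The additional bounds of \cite{WY} are recovered under the assumptions made there. If $\rho_0$ is bounded, \eqref{kick} gives $\|f(t)\|_p\le e^{3t\|\rho_0\|_\infty}\|f_0\|_p$ for $1\le p\le\infty$. Suppose also that $f_0$ is bounded and $|\bv|^3f_0\in L^1$, and let $\mu_k=(\int|\bv|^3F_k)^{1/3}$. The usual interpolation gives $\|\int G_k\,d\bv\|_2\le C\mu_k^{3/2}$. By Minkowski's inequality, $\mu_{k+1}\le\mu_k+C\mu_k^{1/2}\int_{I_k}\|\bu^n\|_6$. Hence $|\bv|^3f\in L^\infty(0,T;L^1(\cO))$.
\end{Remark}

\section{Optimality of the Assumption on the Density}

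We prove Theorem \ref{T2} in two stages. We first construct a solution whose particles are drawn towards a singular point of the density. We then show that no other admissible solution has the same data. After a translation we may assume $0\in\Om$, and we write $\Om_*=\Om\setminus\{0\}$.

\subsection{Construction of a concentrating solution}
Let $A=\operatorname{diag}(1,1,-2)$ and $e_1=(1,0,0)$. Since $q<3/2$, we can fix $\kappa\in(0,1/2)$ so close to $1/2$ that
\begin{equation}\label{kap}
\Big(\frac3\kappa-3\Big)\Big(1-\frac1q\Big)<1.
\end{equation}
The following lemma describes one period of the trap in rescaled variables.

\begin{Lemma}\label{Ltrap}
There are $\sigma\in C_c^\infty(0,1)$, $\gamma\in(0,1/3)$, $\eps_0>0$ and a compact set $\mathcal B\subset\R^6$ with nonempty interior for which the following holds, with $\vartheta=e^{-\kappa\gamma}$. Let $b$ be a measurable function and $b_1$ a number, with $|b-1|\le\eps_0$ and $|b_1-1|\le\eps_0$. If
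\begin{equation}\label{hill}
Y''=b(s)\big(\sigma'(s)AY-\gamma Y'\big),\qquad(Y,Y')(0)\in\mathcal B,
\end{equation}
then $|(Y,Y')|<1/4$ on $[0,1]$, and
\begin{equation}\label{ret}
\vartheta^{-1}\big(Y(1)+(1-\vartheta)e_1,\ b_1Y'(1)\big)\in\mathcal B .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $0\ne\sigma_0\in C_c^\infty(0,1)$. Expand the time-one matrix of $y''=\alpha\sigma_0'y$ in powers of $\alpha$. Its trace is
\[
2+\alpha\int_0^1\sigma_0'+\alpha^2\iint_{0<s<t<1}(t-s)(1-t+s)\sigma_0'(s)\sigma_0'(t)\,ds\,dt+O(\alpha^3).
\]
After integration by parts this becomes
\[
2-\alpha^2\Big[\int_0^1\sigma_0^2-\Big(\int_0^1\sigma_0\Big)^2\Big]+O(\alpha^3),
\]
which lies in $(-2,2)$ for small $\alpha\neq0$.

Let $\sigma$ be a small nonzero multiple of $\sigma_0$, and let $M_\gamma$ be the time-one matrix of \eqref{hill} with $b=1$. It consists of three $2\times2$ blocks of determinant $e^{-\gamma}$. Their eigenvalues are nonreal for $\gamma=0$, hence also for small $\gamma$, and so they have modulus $e^{-\gamma/2}$. For $b=b_1=1$, the left side of \eqref{ret} is the image of $Z=(Y,Y')(0)$ under the affine map
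\[
\mathcal A(Z)=\vartheta^{-1}\big(M_\gamma Z+(1-\vartheta)(e_1,0)\big).
\]
The linear part of $\mathcal A$ has spectral radius $e^{-(1/2-\kappa)\gamma}<1$. Its fixed point
\[
Z_\gamma=(1-\vartheta)(\vartheta I-M_\gamma)^{-1}(e_1,0)
\]
tends to zero with $\gamma$, because $I-M_0$ is invertible.

Fix $\gamma$ so small that the solution with $b=1$ starting at $Z_\gamma$ satisfies $|(Y,Y')|<1/8$ on $[0,1]$. Choose a norm in which $\mathcal A$ is a strict contraction. Let $\mathcal B$ be a closed ball about $Z_\gamma$ in this norm, so small that the same bound holds for all initial values in $\mathcal B$. Then $\mathcal A(\mathcal B)$ is a compact subset of the interior of $\mathcal B$. By Gronwall's inequality, both conclusions persist for small $\eps_0$.
\end{proof}

Let $d=\operatorname{diam}\Om$ and
\[
\rho_0(x)=c_0\,\omega\big(\log(ed/|x|)\big).
\]
Regularity of the weight gives $\omega(s)\le\omega(p)(1+s/p)^N$. Also $\|\log(ed/|x|)\|_{Np}\le Cp$. Hence $\|\rho_0\|_p\le\omega(p)$ for all $p$, once $c_0>0$ is small enough.

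Let $k_0$ be a large integer; the constants below do not depend on it. For $k\ge k_0$ define
\[
r_k=\vartheta^k,\qquad x_k=r_ke_1,\qquad\lambda_k=\rho_0(x_k),\qquad h_k=\gamma/\lambda_k,
\]
and let $\Om_k\subset\Om_*$ be the ball with center $x_k$ and radius $r_k/2$. In this section the times $t_k$ are given by $t_{k_0}=0$ and $t_{k+1}=t_k+h_k$, and $T_*=\lim t_k\le\infty$. Since $\omega$ is regular,
\begin{equation}\label{slow}
\begin{gathered}
C^{-1}\omega(k)\le\lambda_k\le C\omega(k)\le Ck^N,\\
\lambda_k/\lambda_{k+1}=1+O(1/k),\qquad\rho_0/\lambda_k=1+O(1/k)\ \text{ on }\Om_k .
\end{gathered}
\end{equation}

Choose a smooth divergence free field $U$, compactly supported in $\{|y|<1/2\}$, with $U(y)=Ay$ for $|y|\le1/4$. It is obtained by cutting off a vector potential of $Ay$. Set
\[
\bar\bu(t,x)=\frac{r_k}{\gamma h_k}\,\sigma'\Big(\frac{t-t_k}{h_k}\Big)\,U\Big(\frac{x-x_k}{r_k}\Big),\qquad t_k\le t\le t_{k+1}.
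\]
This field is smooth for $t<T_*$ and vanishes at $t=0$. In rescaled variables, its flow from $t_k$ to $t_k+sh_k$ is the flow of $U$ at time $\sigma(s)/\gamma$. So the flow preserves $\Om_k$, fixes all other points, and returns to the identity at $t_{k+1}$. Let $\bar\rho$ be the density transported by $\bar\bu$ from $\rho_0$. Then $\bar\rho(t_k)=\rho_0$ for all $k$, and
\begin{equation}\label{rbar}
\bar\rho/\lambda_k=1+O(1/k)\qquad\text{on }[t_k,t_{k+1}]\times\Om_k .
\end{equation}

Consider a characteristic $\ddot X=\bar\rho(t,X)(\bar\bu(t,X)-\dot X)$, and write $X(t_k+sh_k)=x_k+r_kY(s)$. As long as $|Y|<1/4$, the function $Y$ solves the equation in \eqref{hill} with $b=\bar\rho(t,X)/\lambda_k$. Let
\[
\mathcal B_k=\big\{(x_k+r_ky,\ r_ky'/h_k):(y,y')\in\mathcal B\big\}.
\]
The change of variables from step $k$ to step $k+1$ is the map in \eqref{ret}, with $b_1=\lambda_k/\lambda_{k+1}$. By \eqref{slow} and \eqref{rbar}, Lemma \ref{Ltrap} applies when $k_0$ is large. Thus a characteristic that lies in $\mathcal B_k$ at time $t_k$ satisfies
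\begin{equation}\label{conf}
|X-x_k|<r_k/4,\qquad|\dot X|<r_k/h_k\qquad\text{on }[t_k,t_{k+1}],
\end{equation}
and it lies in $\mathcal B_{k+1}$ at time $t_{k+1}$.

Fix a nonzero smooth function with values in $[0,1]$ and support in $\mathcal B$, and let $f_0$ be its rescaling to $\mathcal B_{k_0}$. Its mass is $m=c\,r_{k_0}^6h_{k_0}^{-3}$. For large $k_0$,
\begin{equation}\label{mass}
m\ge c\,e^{-6\kappa\gamma k_0},\qquad\int_\cO(1+|\bv|^2)f_0\le1 .
\end{equation}
Let $\bar f$ solve \eqref{e4} with coefficients $\bar\rho,\bar\bu$ and initial value $f_0$. It is smooth for $t<T_*$, and its support obeys \eqref{conf}. Along the characteristics in its support,
\begin{equation}\label{dose}
\int_{t_k}^{t_{k+1}}\bar\rho(t,X(t))\,dt=\gamma+O(1/k).
\end{equation}
We define the force by
\begin{equation}\label{force}
\bg=\bar\rho(\bar\bu_t+\bar\bu\cdot\nabla\bar\bu)-\Delta\bar\bu+\int_{\R^3}\bar\rho(\bar\bu-\bv)\bar f\,d\bv\qquad(t<T_*),
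\end{equation}
and $\bg=0$ for $t\ge T_*$. Then $(\bar\rho,\bar\bu,\bar f)$ solves the system for $t<T_*$, with $P=0$ and $\bm_0=0$.

It remains to estimate $\bg$. Let $t\in[t_k,t_{k+1}]$. The first two terms of \eqref{force} are supported in $\Om_k$ and bounded by $k^C/r_k$. Their $L^q$ norm is thus at most $k^Cr_k^{3/q-1}$. Along characteristics $\log\bar f$ grows at rate $3\bar\rho$, so \eqref{dose} gives $\bar f\le k^Ce^{3\gamma k}=k^Cr_k^{-3/\kappa}$. By \eqref{conf}, the spatial density $\bar n=\int\bar f\,d\bv$ satisfies
\[
\|\bar n\|_\infty\le k^Cr_k^{3-3/\kappa},\qquad\|\bar n\|_1\le1 .
\]
The last term of \eqref{force} is bounded by $k^Cr_k\bar n$. Interpolating and using \eqref{kap}, we find $\delta>0$ such that
\[
\|\bg(t)\|_q\le k^Cr_k^{3/q-1}+k^Cr_k^{1-(3/\kappa-3)(1-1/q)}\le Cr_k^\delta .
\]
Hence $\bg\in C([0,\infty);L^q)$, and the data are normalized for large $k_0$.

\subsection{Weak-strong uniqueness}
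Fix $T<T_*$. The solution just constructed satisfies
\begin{equation}\label{strong}
\begin{gathered}
\bar\bu\in C_c^\infty([0,T]\times\Om_*),\qquad\bar f\in C_c^\infty([0,T]\times\Om_*\times\R^3),\\
\bar\rho\in C^\infty([0,T]\times(\overline\Om\setminus\{0\})),\qquad\bar\rho+|x||\nabla\bar\rho|\le C|x|^{-1/4}.
\end{gathered}
\end{equation}
It is an admissible weak solution on $[0,T]$, with $\pi=\delta_{\bar f}$.

\begin{Proposition}\label{Pws}
Every admissible weak solution $(\rho,\bu,f)$ on $[0,T]$ with the same initial data and force coincides with $(\bar\rho,\bar\bu,\bar f)$.
\end{Proposition}

For a fluid of constant density, weak-strong uniqueness is proved in \cite{HMMM}. Here the weak solution has no bound on $\rho$ or on $\int f\,d\bv$, and we argue by relative energy with Young measures, in the spirit of \cite{BDS}. A bounded part of $f$ is compared with $\bar f$ in $L^2$. The remainder is measured by its mass and its kinetic energy relative to $\bar\bu$.

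\begin{proof}
Differential inequalities below stand for their integrals from $0$ to almost every $t$. We use the notation
\begin{gather*}
\bw=\bu-\bar\bu,\qquad\eta=\rho-\bar\rho,\qquad\bc=\bv-\bar\bu,\qquad W=1+\tfrac12|\bc|^2,\\
\ba=\rho(\bu-\bv),\qquad\bar\ba=\bar\rho(\bar\bu-\bv),\qquad\mathcal T=\partial_t+\bv\cdot\nabla_x .
\end{gather*}
Then $\ba-\bar\ba=\rho\bw-\eta\bc$ and $|\mathcal TW|\le CW$.

\smallskip
\emph{Step 1: the functional.} The characteristics of $(\bv,\bar\ba)$ issued from a small neighborhood of $\supp f_0$ stay in a compact set $S\subset\Om_*\times\R^3$ up to time $T$. Transporting a cutoff along them, we obtain a smooth $\chi$ with
\[
0\le\chi\le1,\quad\supp\chi(t)\subset S,\quad\chi=1\text{ near }\supp\bar f,\quad\mathcal T\chi+\bar\ba\cdot\nabla_\bv\chi=0.
\]
Choose a bounded, concave, nondecreasing $\beta\in\mathcal R$ with $\beta(\xi)=\xi$ for $\xi\le1+\sup\bar f$. Then $\beta^2\in\mathcal R$ as well. The function $\Gamma=\beta-\xi\beta'$ is bounded and nonnegative, and $\beta(\xi)-\bar f\ge1$ wherever $\Gamma(\xi)\ne0$. Define the bounded functions
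\[
f^\flat=\chi\av\beta,\qquad Q=\av{(\beta-\bar f)^2}.
\]
They satisfy
\begin{equation}\label{Q}
0\le f^\flat\le f,\qquad|f^\flat-\bar f|\le|\av\beta-\bar f|\le Q^{1/2},\qquad\av\Gamma\le CQ .
\end{equation}
Our functional is $\cH=\cH_1+\cH_2+\cH_3$, where
\[
\cH_1=\frac12\int_\Om\rho|\bw|^2+\int_\cO(f-f^\flat)W,\qquad\cH_2=\int_\cO\chi Q,\qquad\cH_3=\int_\Om|x|^2\eta^2 .
\]
It is essentially bounded, and its value on the initial data is zero.

Where $\chi\ne1$ we have $\bar f=0$, so $(1-\chi)Q\le C(1-\chi)\av\beta\le C(f-f^\flat)$. Hence $\int_\cO Q\le C\cH$. Put
\[
Z=(1+\rho)|\bw|+|\eta|,\qquad R=\cH+\cH^{1/2}\|\nabla\bw\|_2 .
\]
On $S$ we have $|\ba-\bar\ba|\le CZ$ and $\rho\le C+Z$. Since $|x|$ is bounded below on $S$, $\|\eta\|_{L^2(S)}\le C\cH^{1/2}$. Also $\|(1+\rho)\bw\|_2\le\|1+\rho\|_3\|\bw\|_6\le C\|\nabla\bw\|_2$. As $Q$ is bounded, it follows that
\begin{equation}\label{R}
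\int_S\big(\rho Q+Q^{1/2}Z+|\eta||\bw|\big)\le CR .
\end{equation}

\emph{Step 2: estimate of $\cH_3$.} By Lemma \ref{LDL}, the functions $\rho^2$, $\rho$ and $1$ all solve the continuity equation with velocity $\bu$. Test these equations with $|x|^2$, $-2|x|^2\bar\rho$ and $|x|^2\bar\rho^2$, which are $C^1$ by \eqref{strong}. Since $\bar\rho_t+\bu\cdot\nabla\bar\rho=\bw\cdot\nabla\bar\rho$, we get
\[
\frac{d\cH_3}{dt}=2\int_\Om\eta^2\,x\cdot(\bar\bu+\bw)-2\int_\Om|x|^2\eta\,\bw\cdot\nabla\bar\rho .
\]
Now $|\bar\bu|\le C|x|$, so
\begin{equation}\label{H3}
\frac{d\cH_3}{dt}\le C\cH_3+2\cH_3^{1/2}\|\bw\|_6\big(\|\eta\|_3+\||x|\nabla\bar\rho\|_3\big)\le CR .
\end{equation}

\emph{Step 3: estimate of $\cH_2$.} Let $\mathcal Lz=\mathcal Tz+\Dv_\bv(\ba z)$. Admissibility gives
\begin{equation}\label{Lb}
\mathcal L\av\beta=-3\rho\av\Gamma,\qquad\mathcal L\av{\beta^2}=3\rho\av{\beta^2-2\beta\Gamma}.
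\end{equation}
The smooth function $\bar f$ satisfies $\mathcal T\bar f+\ba\cdot\nabla_\bv\bar f=3\rho\bar f+\zeta$, where
\[
\zeta=(\ba-\bar\ba)\cdot\nabla_\bv\bar f-3\eta\bar f,\qquad|\zeta|\le CZ .
\]
Applying the product rule to $Q=\av{\beta^2}-2\bar f\av\beta+\bar f^2$, we find
\[
\mathcal LQ=3\rho Q-6\rho\av{(\beta-\bar f)\Gamma}-2(\av\beta-\bar f)\zeta\le3\rho Q+CQ^{1/2}Z .
\]
Testing with $\chi$ and using \eqref{R},
\begin{equation}\label{H2}
\frac{d\cH_2}{dt}\le\int_\cO\chi\big(3\rho Q+CQ^{1/2}Z\big)+\int_\cO Q(\ba-\bar\ba)\cdot\nabla_\bv\chi\le CR .
\end{equation}

\emph{Step 4: estimate of $\cH_1$.} We add three identities to \eqref{ei}: the momentum equation tested with $-\bar\bu$, the continuity equation tested with $\frac12|\bar\bu|^2$, and the Vlasov equation tested with $W-\frac12|\bv|^2$. The last function equals $1$ near $\partial\Om$ and is affine in $\bv$. It may be used after a radial cutoff in $\bv$, because $(1+|\bv|^2+|\ba|)f$ is integrable. Substituting \eqref{force} for $\bg$, we obtain
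\begin{equation}\label{rel}
\begin{split}
\frac d{dt}\Big(\frac12\int_\Om&\rho|\bw|^2+\int_\cO fW\Big)+\|\nabla\bw\|_2^2+D\\
&\le-\int_\Om\big(\eta(\bar\bu_t+\bar\bu\cdot\nabla\bar\bu)+\rho\,\bw\cdot\nabla\bar\bu\big)\cdot\bw+\int_\cO\big(\bar f\,\bar\ba\cdot\bw+f\,\mathcal TW\big).
\end{split}
\end{equation}
The integral over $\Om$ is bounded by $CR$, since $|\bar\bu_t+\bar\bu\cdot\nabla\bar\bu|\le C|x|$.

Next we test the first equation in \eqref{Lb} with $\chi W$. Because $\ba\cdot\nabla_\bv W=\ba\cdot\bw-\rho|\bu-\bv|^2$,
\begin{equation}\label{flat}
\begin{split}
\frac d{dt}\int_\cO f^\flat W={}&\int_\cO f^\flat\big(\mathcal TW+\ba\cdot\bw-\rho|\bu-\bv|^2\big)\\
&+\int_\cO W\big(\av\beta(\ba-\bar\ba)\cdot\nabla_\bv\chi-3\rho\chi\av\Gamma\big).
\end{split}
\end{equation}
On the support of $\nabla_\bv\chi$ we have $\bar f=0$, hence $\av\beta\le Q^{1/2}$. So the last integral is bounded in absolute value by $CR$, by \eqref{Q} and \eqref{R}. Subtracting \eqref{flat} from \eqref{rel} gives
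\[
\frac{d\cH_1}{dt}+\|\nabla\bw\|_2^2+\int_\cO\rho(f-f^\flat)|\bu-\bv|^2\le CR+\int_\cO(f-f^\flat)\mathcal TW+\int_\cO(\bar f\bar\ba-f^\flat\ba)\cdot\bw .
\]
The first integral on the right is at most $C\cH_1$. For the second,
\[
(\bar f\bar\ba-f^\flat\ba)\cdot\bw=(\bar f-f^\flat)\bar\ba\cdot\bw+f^\flat\eta\,\bc\cdot\bw-f^\flat\rho|\bw|^2\le C\mathbf 1_S\big(Q^{1/2}+|\eta|\big)|\bw| .
\]
By \eqref{R} we conclude that
\begin{equation}\label{H1}
\frac{d\cH_1}{dt}+\|\nabla\bw\|_2^2\le CR .
\end{equation}

Adding \eqref{H3}, \eqref{H2} and \eqref{H1} and using Young's inequality, we arrive at
\[
\cH(t)+\frac12\int_0^t\|\nabla\bw\|_2^2\le C\int_0^t\cH\qquad\text{for a.e. }t .
\]
Thus $\cH=0$ and $\bw=0$. It follows that $\rho=\bar\rho$ and $f=f^\flat=\bar f$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
(i) Suppose that $\int_1^\infty dp/\omega<\infty$. By \eqref{slow}, $T_*\le C\sum_{k\ge k_0}1/\omega(k)$, which is less than the given $T$ for large $k_0$. Proposition \ref{Pws} gives uniqueness before $T_*$. By \eqref{conf}, the support of $\bar f(t)$ shrinks to the point $(0,0)$, while its mass remains $m>0$. So $\bar f(t)\to m\delta_{(0,0)}$ as $t\uparrow T_*$. An admissible solution on $[0,T]$ would have $f(T_*)=m\delta_{(0,0)}$, by weak continuity. This contradicts $f(T_*)\in L^1(\cO)$.

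(ii) If \eqref{osg} fails, there are $s_j\to\infty$ with $\int_{s_j}^{e^{s_j}}dp/\omega\le C$. Carry out the construction with $k_0=\lceil s_j\rceil+1$, and let $k_1=\lfloor e^{s_j}\rfloor$ and $T_j=t_{k_1}$. By \eqref{slow},
\[
T_j\le C\sum_{k_0\le k<k_1}\frac1{\omega(k)}\le C\int_{s_j}^{e^{s_j}}\frac{dp}{\omega(p)}\le C .
\]
Uniqueness on $[0,T_j]$ is Proposition \ref{Pws}. Since $6\kappa\gamma<1$, \eqref{mass} and \eqref{dose} give
\[
\int_0^{T_j}\!\!\int_\cO\bar\rho\bar f\ge\frac\gamma2(k_1-k_0)\,m\ge c\,e^{(1-6\kappa\gamma)s_j}\to\infty .
\]
This proves Theorem \ref{T2}. \qed

\begin{Remark}
The nonexistence in (i) remains true if weak continuity of $f$ is dropped from Definition \ref{D1}. Take $\beta$ bounded, concave and positive on $(0,\infty)$. Test \eqref{adm} with functions of $t$ and $|\bv|$ only. This shows that $\int_\cO\av\beta$ is essentially nonincreasing. Before $T_*$ it is at most $\int_\cO\beta(\bar f)\le C|\supp\bar f(t)|$, which tends to zero. So $f=0$ after $T_*$, contrary to the conservation of mass.
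\end{Remark}

\begin{thebibliography}{99}

\bibitem{AMS} J.-P. Adogbo, P. B. Mucha, M. Szlenk, \emph{Inhomogenous Navier-Stokes equations with unbounded density}, arXiv:2411.05438.

\bibitem{B} J. M. Ball, \emph{A version of the fundamental theorem for Young measures}, in: PDEs and Continuum Models of Phase Transitions, Lecture Notes in Phys. 344, Springer, 1989, 207--215.

\bibitem{BDGM} L. Boudin, L. Desvillettes, C. Grandmont, A. Moussa, \emph{Global existence of solutions for the coupled Vlasov and Navier-Stokes equations}, Differential Integral Equations 22 (2009), 1247--1271.

\bibitem{BGM} L. Boudin, C. Grandmont, A. Moussa, \emph{Global existence of solutions to the incompressible Navier-Stokes-Vlasov equations in a time-dependent domain}, J. Differential Equations 262 (2017), 1317--1340.

\bibitem{BDS} Y. Brenier, C. De Lellis, L. Sz\'ekelyhidi Jr., \emph{Weak-strong uniqueness for measure-valued solutions}, Comm. Math. Phys. 305 (2011), 351--361.

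\bibitem{ChK} C. Z. Cheng, G. Knorr, \emph{The integration of the Vlasov equation in configuration space}, J. Comput. Phys. 22 (1976), 330--351.

\bibitem{CK} Y.-P. Choi, B. Kwon, \emph{Global well-posedness and large-time behavior for the inhomogeneous Vlasov-Navier-Stokes equations}, Nonlinearity 28 (2015), 3309--3336.

\bibitem{CS} Y.-P. Choi, R. Shvydkoy, \emph{Finite-energy weak solutions and relaxation for a compressible kinetic-fluid system with locally averaged Brinkman force}, arXiv:2608.13777.

\bibitem{CJMO} A. Clop, R. Jiang, J. Mateu, J. Orobitg, \emph{Linear transport equations for vector fields with subexponentially integrable divergence}, arXiv:1502.05303.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{Di} R. J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Rational Mech. Anal. 88 (1985), 223--270.

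\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{H} K. Hamdache, \emph{Global existence and large time behaviour of solutions for the Vlasov-Stokes equations}, Japan J. Indust. Appl. Math. 15 (1998), 51--74.

\bibitem{HMMM} D. Han-Kwan, \'E. Miot, A. Moussa, I. Moyano, \emph{On uniqueness for the three-dimensional Vlasov-Navier-Stokes system}, arXiv:2511.10099.

\bibitem{LSZ} H.-L. Li, L.-Y. Shou, Y. Zhang, \emph{Exponential stability of the inhomogeneous Navier-Stokes-Vlasov system in vacuum}, arXiv:2311.06765.

\bibitem{L} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{P} W. Paul, \emph{Electromagnetic traps for charged and neutral particles}, Rev. Mod. Phys. 62 (1990), 531--540.

\bibitem{S} J. Simon, \emph{Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure}, SIAM J. Math. Anal. 21 (1990), 1093--1117.

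\bibitem{Te} H. Teng, \emph{Limiting particle density and vacuum concentration in the one-dimensional compressible Navier-Stokes-Vlasov system}, arXiv:2611.35832.

\bibitem{WY} D. Wang, C. Yu, \emph{Global weak solutions to the inhomogeneous Navier-Stokes-Vlasov equations}, arXiv:1303.6922; J. Differential Equations 259 (2015), 3976--4008.

\bibitem{WWYY} Y. Wang, W. Wei, Y. Ye, H. Yu, \emph{Moments propagation in the Vlasov equation and application to the Navier-Stokes-Vlasov equations}, arXiv:2610.38274.

\bibitem{Yu} C. Yu, \emph{Global weak solutions to the incompressible Navier-Stokes-Vlasov equations}, J. Math. Pures Appl. 100 (2013), 275--293.

\bibitem{Yud} V. I. Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. 2 (1995), 27--38.

\end{thebibliography}

\end{document}
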